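\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\def\R{\mathbb{R}}
\def\TT{\mathcal{T}}\def\PP{\mathcal{P}}\def\CS{\mathcal{CS}}
\def\Fs{\mathscr{F}}
\def\eps{\varepsilon}\def\ph{\varphi}
\def\E{{\sf E}}
\def\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ass}[thm]{}

\title{\bf Multigraph limits, four-cycles,\\ and uncomputable density profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequences of multigraphs, or equivalently of sparse simple
graphs, in which the normalized density of every simple graph
converges, with no assumption on $L^p$-norms. Every such sequence has
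a limit operator that gives the densities of all graphs of girth at
least $5$. It gives the densities of all triangle-free graphs if the
limiting density of $K_{2,m}$ is at most $e^{o(m^2)}$. This growth
rate is sharp, and immediately beyond it the limits encode quantum
correlations. We deduce that the limits are not characterized by
reflection positivity, nor by any recursively enumerable system of
polynomial inequalities. In fact, for a fixed finite family of test
graphs, no algorithm can approximate the set of limiting density
vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the limits of graphs with unbounded edge
multiplicities, under the sole assumption that the density of every
simple graph converges. For dense simple graphs, the corresponding
theory \cite{BCLSV,LSz1,Book} is complete in three respects. The
limiting densities are represented by a limit object, a graphon. The
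graph parameters arising this way are characterized by an explicit
system of inequalities, called reflection positivity. Finally, the
Weak Regularity Lemma \cite{FK} and the Counting Lemma make the theory
effective: for every finite family of test graphs, the set of limiting
density vectors can be computed to any prescribed accuracy.

Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS1} constructed limit
objects for multigraphs and Banach space decorated graphs, assuming
that all $L^p$-norms stay bounded along the sequence. They also asked
whether the characterization theorems extend to their setting. For
bounded edge weights a characterization is given in \cite{LSz2}.
Borgs, Chayes, Cohn and Zhao \cite{BCCZ} work with a single bounded
$L^p$-norm, $p>1$, and count graphs with degrees less than $p$.

Such bounds exclude a case of central interest. Let $G_n$ be simple
graphs with edge densities $p_n\to0$. Their natural subgraph densities
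are the numbers
\begin{equation}\label{EQ:SPARSE}
t(F,G_n)/p_n^{|E(F)|},
\end{equation}
obtained by giving every edge the weight $1/p_n$, and then the
$L^p$-norm tends to infinity for every $p>1$. Bollob\'as and Riordan
\cite{BR} conjectured that if \eqref{EQ:SPARSE} converges for every
$F$, then the limits are still the densities in a kernel. They proved
partial results, in particular for triangle-free $F$ in the
quasirandom case. Sah, Sawhney, Tidor and Zhao \cite{SSTZ} refuted the
conjecture by a sequence with too few triangles. More general limit
objects have been proposed, namely measures on the square \cite{KLS2}
and operators called graphops \cite{BSz}, and densities of
triangle-free graphs in sufficiently smooth measures were defined in
\cite{KLS3}. This leaves two basic questions. When do such objects
describe the limiting densities? Which graph parameters occur as
limits?

Concerning the first question, we show that every convergent sequence
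has a limit graphop, which gives the correct density for every graph
of girth at least $5$. It does so for every triangle-free graph as
soon as it does so for the $4$-cycle, and this is the case if the
limiting density of $K_{2,m}$ is at most $e^{o(m^2)}$ (Theorem
\ref{THM:LIMIT}). The main tool is a Regularity Lemma in the
$4$-cycle norm. The bound cannot be relaxed to $e^{\eps m^2}$ for any
$\eps>0$ (Example \ref{EXA:SHARP}).

Our main result is that the second question has no effective answer.
We construct limits in which every $4$-cycle of the test graph
contributes a factor $e^{\tr(XY)}$, where $X$ and $Y$ are positive
semidefinite matrices. This leads to an explicit reflection positive
parameter that is not a limit (Theorem \ref{THM:RP}). Using the
theorem ${\rm MIP}^*={\rm RE}$ of Ji, Natarajan, Vidick, Wright and
Yuen \cite{MIP}, we then prove that {\it there is a fixed finite
family of triangle-free graphs for which the set of limiting density
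vectors cannot be approximated by any algorithm} (Theorem
\ref{THM:MAIN}). This holds in every neighborhood of the vector given
by random graphs. Moreover, no recursively enumerable system of
polynomial inequalities characterizes the limits, and there is no
computable bound on the size of a weighted graph needed to approximate
these finitely many densities.

Hatami and Norine \cite{HN} proved that the exact validity of linear
inequalities between densities is undecidable; see \cite{BRW} for
weighted graphs. That kind of undecidability is compatible with an
effective limit theory, as the dense case shows. Here approximation
itself is impossible. The closest analogue is the refutation of the
Aldous--Lyons conjecture for bounded degree graphs \cite{BCLV,BCV}. We
pass from uncomputability to the failure of a characterization in the
same way as those papers and \cite{MIP} do.

\section{Kernels and their densities}

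\subsection{Homomorphism densities}

A {\it kernel} is a bounded symmetric measurable function
$W:~[0,1]^2\to\R$. For a graph $F$, let
\[
t(F,W)=\int\limits_{[0,1]^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx.
\]
We identify weighted graphs with stepfunctions in the usual way. A
multigraph is a weighted graph whose edge weights are the
multiplicities. Test graphs $F$ are simple unless stated otherwise. A
{\it quantum graph} is a finite linear combination of simple graphs,
and graph parameters are extended to quantum graphs linearly.

\begin{definition}
Let $\TT$ be the set of real valued parameters $f$ for which there are
multigraphs $G_n$ with $t(F,G_n)\to f(F)$ for every simple graph $F$.
For a finite family $\Fs$ of simple graphs, the {\it profile}
$\TT(\Fs)\subseteq\R^\Fs$ is the closure of the set of vectors
$(t(F,G):~F\in\Fs)$, where $G$ ranges over all multigraphs.
\end{definition}

The set $\TT$ is closed under pointwise limits. It is also the set of
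limits of sparse graphs.

\begin{prop}\label{PROP:EQUIV}
The following are equivalent:

{\rm(i)} $f\in\TT$;

{\rm(ii)} $f$ is the pointwise limit of $t(.,W_n)$ for some kernels
$W_n\ge0$;

{\rm(iii)} $f$ is the limit of \eqref{EQ:SPARSE} for some simple
graphs $G_n$ and numbers $p_n=|V(G_n)|^{-o(1)}$.
\end{prop}

\begin{proof}
Clearly (i) and (iii) imply (ii). Suppose (ii), and choose positive
integers $k_n\ge\|W_n\|_\infty$. The graphon $W_n/k_n$ is a limit of
simple graphs of growing size \cite{LSz1}. Choosing $G_n$ far enough
in such a sequence, we get (iii) with $p_n=1/k_n$. Replacing each edge
of $G_n$ by $k_n$ parallel edges, we get (i).
\end{proof}

We view kernels as operators on $L^2[0,1]$, and denote the operator
product by $U\circ W$. The Schatten norms are denoted by
$\|.\|_{(p)}$. Thus $\|.\|_{(\infty)}$ is the operator norm,
$\|W\|_{(2)}=\|W\|_2$, and $\|W\|_{(4)}^4=t(C_4,W)$. If $\PP$ is a
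finite measurable partition of $[0,1]$ and $P$ is the orthogonal
projection that averages over its classes, then $W_\PP=PWP$ is the
usual stepfunction approximation of $W$.

Let $N=W\circ W$ and $p\in\{4,\infty\}$. Since
$W-PWP=(1-P)W+PW(1-P)$, we have
\begin{equation}\label{EQ:ROOT}
\|W-PWP\|_{(p)}\le2\|(1-P)N(1-P)\|_{(p/2)}^{1/2}
\le2\|N-PNP\|_{(p/2)}^{1/2}.
\end{equation}
We also need the following consequence of Ando's inequality
\cite{Ando}: for positive semidefinite matrices $X,Y$ and $p\ge1$,
\begin{equation}\label{EQ:ANDO}
\|X^{1/2}-Y^{1/2}\|_{(2p)}^2\le\|X-Y\|_{(p)}.
\end{equation}

\subsection{Counting Lemma}

The role of the $L^p$-norms will be taken over by the quantities
\[
b_k(W)=\max\{t(K_{r,s},W):~r,s\ge0,\ r+s\le k\}.
\]
Note that $b_k(W)\ge1$, since edgeless graphs are included.

\begin{lemma}\label{LEM:BK}
Let $U,W\ge0$ be kernels, and let $\PP$ be a finite partition. Then

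{\rm(a)} $b_k(W_\PP)\le b_k(W)$ and
$b_k(U+W)\le2^{k^2}\max(b_k(U),b_k(W))$;

{\rm(b)} $t(F,W)\le b_k(W)$ for every triangle-free graph $F$ with at
most $k$ nodes.
\end{lemma}

\begin{proof}
Part (a) is standard (cf.\ \cite{Hat}). We have
$t(K_{r,s},W)=\int(\int\prod_{i\le r}W(x_i,y)\,dy)^s\,dx$. By Jensen's
Inequality this does not increase if we average $W$ in its first
variable, and the same holds for the second variable. If the edges of
$K_{r,s}$ carry kernels $W_e\ge0$, then two applications of H\"older's
Inequality bound the density by $\prod_e t(K_{r,s},W_e)^{1/(rs)}$. We
apply this to the $2^{rs}$ terms in the expansion of
$t(K_{r,s},U+W)$.

For (b) we use Zykov's symmetrization. Call two nodes {\it twins} if
they have the same neighbors. Among the triangle-free graphs on the
given node set, choose $F$ with maximum $t(F,W)$, and subject to this,
with the most pairs of twins. Suppose that $u$ and $v$ are nonadjacent
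and not twins, where $u$ has at least as many twins as $v$. Let $F_u$
be obtained by replacing $v$ by a twin of $u$, and define $F_v$
analogously. Both graphs are triangle-free, and
$t(F,W)^2\le t(F_u,W)t(F_v,W)$ by Cauchy--Schwarz. The maximum is
positive, so $F_u$ attains it too. But $F_u$ has more pairs of twins,
a contradiction. Hence any two nonadjacent nodes are twins, and $F$ is
complete bipartite or edgeless.
\end{proof}

\begin{lemma}[\bf Counting Lemma]\label{LEM:COUNT}
Let $U,W\ge0$ be kernels, and let $F$ be a triangle-free graph with
$k$ nodes and $l$ edges. Then
\[
|t(F,U)-t(F,W)|\le l\,b_{2k}(U+W)\,\|U-W\|_{(4)}.
\]
If $F$ has girth at least $5$, then $\|U-W\|_{(4)}$ can be replaced by
$\|U-W\|_{(\infty)}$.
\end{lemma}

\begin{proof}
Put $D=U-W$ and $b=b_{2k}(U+W)$. The difference is a sum of $l$
integrals, in each of which one edge $uv$ carries $D$, and every other
edge $e$ carries a kernel $W_e\in\{U,W\}$. We bound one such integral.

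Let $X=\{v\}$ in the first case and $X=\{u,v\}$ in the second. Let $S$
be the set of nodes outside $X$ with a neighbor in $X$. In both cases
$S$ is independent, and each of its nodes has exactly one neighbor in
$X$. Our integral is $\int g(x_S)h(x_S)\,dx_S$, where $g$ is the
integral over $x_X$ of the factors on the edges meeting $X$, and $h$
is the integral of the other factors over the remaining variables.
Gluing two copies of $F-X$ along $S$ gives a simple triangle-free
graph, so $\|h\|_2^2\le b$ by Lemma \ref{LEM:BK}(b).

For $w\in\{u,v\}$, let $N_w$ be the pointwise product of the kernels
$W_e\circ W_e$ over the edges $e\ne uv$ at $w$. Then
$\|N_w\|_2^2\le t(K_{2,2\deg(w)-2},U+W)\le b$. In the first case,
\[
\|g\|_2^2=\langle D\circ D,N_v\rangle\le\|D\|_{(4)}^2\,b^{1/2},
\]
and in the second case,
\[
\|g\|_2^2=\langle N_u,D\circ N_v\circ D\rangle\le\|D\|_{(\infty)}^2\,b.
\]
The lemma follows by Cauchy--Schwarz.
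\end{proof}

\subsection{The Regularity Lemma}

To use the first bound in the Counting Lemma, we have to approximate
$W\circ W$ by a stepfunction in $L^2$, and not only in the cut norm.
If this fails, then a quasirandom function of pairs is biased on the
pairs with a common neighbor. Among $m$ neighbors of a node, the bias
appears on all $\binom m2$ pairs, and this forces $t(K_{2,m},W)$ to be
exponential in $m^2$.

\begin{lemma}[\bf Regularity Lemma in the $4$-cycle norm]\label{LEM:REG}
For every $0<\eps\le1$ and $C\ge1$ there are $\delta>0$ and $m_0$ such
that for every $m\ge m_0$ there is a $q$ with the following property.
Let $W\ge0$ be a kernel with $b_6(W)\le C$ and
$t(K_{2,m},W)\le e^{\delta m^2}$, and let $N=W\circ W$. Then there is
a partition $\PP$ with at most $q$ classes such that
\[
\|N-N_\PP\|_2\le\eps\qquad\text{and}\qquad
\|W-W_\PP\|_{(4)}\le2\sqrt\eps.
\]
\end{lemma}

\begin{proof}
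By \eqref{EQ:ROOT}, it suffices to prove the first inequality. Put
\[
\Lambda=\frac{3\sqrt C}{\eps},\qquad a=\frac{\eps^2}{9\Lambda},\qquad
\theta=\frac{a^2}{4C},\qquad\delta=\frac{\theta^2}{10},\qquad
l=\binom m2.
\]
Let $d(y)=\int W(x,y)\,dx$ and $N'=\min(N,\Lambda)$. We have
$\int d^4\le C$ and $\int N^4\le C$, whence $\|N-N'\|_2\le\eps/3$.
Apply the Weak Regularity Lemma \cite{FK} to the graphon $N'/\Lambda$.
We get a partition $\PP$, whose size is bounded in terms of $m$, such
that $\ph=(N'-N'_\PP)/\Lambda$ satisfies $|\ph|\le1$ and has cut norm
$\|\ph\|_\square\le1/(l2^l)$.

Suppose that $\|N-N_\PP\|_2>\eps$. Stepping is an orthogonal
projection in $L^2([0,1]^2)$, so $\|\Lambda\ph\|_2\ge2\eps/3$ and
\[
\langle N,\Lambda\ph\rangle\ge\|\Lambda\ph\|_2^2-\frac\eps3\|\Lambda\ph\|_2
\ge\frac{2\eps^2}9.
\]
Thus the function $h(y)=\iint W(x,y)W(x',y)\ph(x,x')\,dx\,dx'$
satisfies $\int h\ge2a$ and $|h|\le d^2$. Let $Y$ be the set where
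$h\ge a/2$ and $d^2\le2C/a$. The points with $d^2>2C/a$ contribute at
most $a/2$ to $\int h$, and so do the other points outside $Y$. Hence
$\int_Yh\ge a$, and $Y$ has measure at least $2\theta$. On $Y$ we have
$d^2\ge a/2$ and $h/d^2\ge\theta$.

Let $\tau=\theta/4$, and for $x\in[0,1]^m$ define
\[
g(x)=\prod_{i<j}e^{\tau\ph(x_i,x_j)},\qquad
s(x)=\int\prod_{i=1}^mW(x_i,y)\,dy.
\]
For $y\in Y$ we apply Jensen's Inequality to the probability density
$\prod_iW(x_i,y)/d(y)^m$. This gives
\[
\langle s,g\rangle\ge\int_Yd^m\,e^{\tau lh/d^2}
\ge2\theta\,(a/2)^{m/2}e^{\tau\theta l}.
\]
On the other hand, $e^{2\tau\ph}\le1+4\tau^2+2\tau\ph\le2$. The
Counting Lemma for graphons \cite{LSz1} therefore yields
\[
\|g\|_2^2\le t(K_m,1+4\tau^2+2\tau\ph)
\le(1+4\tau^2)^l+l2^l\|\ph\|_\square\le2e^{4\tau^2l}.
\]
Since $\|s\|_2^2=t(K_{2,m},W)$, Cauchy--Schwarz gives
\[
t(K_{2,m},W)\ge2\theta^2(a/2)^me^{\theta^2l/4}.
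\]
The right side exceeds $e^{\delta m^2}$ for $m\ge m_0(\eps,C)$, a
contradiction.
\end{proof}

\section{Convergence to a graphop}

\subsection{Densities in graphops}

Following \cite{BSz}, by a {\it graphop} we mean a bounded
self-adjoint operator $A$ on $L^2[0,1]$ that maps nonnegative
functions to nonnegative functions. Let $P_j$ be the averaging
projection for the partition into $2^j$ equal intervals. Then
$A_j=P_jAP_j$ is a nonnegative stepfunction. We call $A$ {\it smooth}
if $\sup_jb_k(A_j)<\infty$ for every $k$.

If $A$ is smooth, then the norms $\|A_j\|_{(4)}$ are bounded. Since
$P_j$ tends to the identity strongly, it follows that
$\|A\|_{(4)}<\infty$ and $\|A-A_j\|_{(4)}\to0$. By Lemmas \ref{LEM:BK}
and \ref{LEM:COUNT}, the limit
\[
t(F,A)=\lim_{j\to\infty}t(F,A_j)
\]
exists for every triangle-free $F$. This way of defining densities
comes from \cite{KLS3}, where it is justified for bipartite graphs and
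cycles in suitable Markov spaces. By Proposition \ref{PROP:EQUIV},
these numbers are limits of the triangle-free densities in a sequence
of multigraphs.

\subsection{Limit graphop}

We use two facts from \cite{BCCZ} about symmetric real functions that
are bounded in $L^4([0,1]^2)$. First, every sequence of them has a
subsequence that, after measure preserving bijections are applied,
converges in the cut norm to a function in $L^4$. Second, $t(C_4,.)$
is continuous in the cut norm on such a bounded set.

\begin{thm}\label{THM:LIMIT}
Let $W_n\ge0$ be kernels such that $t(F,W_n)$ has a finite limit
$f(F)$ for every triangle-free graph $F$. Then there is a smooth
graphop $A$ with the following properties.

{\rm(a)} $f(F)=t(F,A)$ for every $F$ of girth at least $5$.

{\rm(b)} $f(C_4)\ge t(C_4,A)$. If equality holds, then $f(F)=t(F,A)$
for every triangle-free $F$.

{\rm(c)} Equality holds in {\rm(b)} if
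$\liminf_{m\to\infty}f(K_{2,m})^{1/m^2}\le1$.
\end{thm}

\begin{proof}
For each $k$, the numbers $b_k(W_n)$ are bounded. In particular, the
kernels $N_n=W_n\circ W_n$ are bounded in $L^4$. Passing to a
subsequence and rearranging, we may assume that
$\|N_n-N\|_\square\to0$ for some $N\in L^4$. Then $N_n\to N$ weakly in
$L^2$, and
\[
\|N_n-N\|_{(\infty)}^4\le t(C_4,N_n-N)\to0.
\]
The operator $N$ is compact, so \eqref{EQ:ROOT} implies that
\begin{equation}\label{EQ:UNIF}
\lim_{j\to\infty}\limsup_{n\to\infty}\|W_n-P_jW_nP_j\|_{(p)}=0
\end{equation}
for $p=\infty$. For fixed $j$, the operators $P_jW_nP_j$ form a
bounded sequence in a finite dimensional space. Hence a further
subsequence of $(W_n)$ converges in operator norm to a compact graphop
$A$, and $A^2=N$. Since $A_j=\lim_nP_jW_nP_j$, Lemma \ref{LEM:BK}(a)
shows that $A$ is smooth. Applying the Counting Lemma to $W_n$ and
$A_j$, and letting first $n$ and then $j$ tend to infinity, we get
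(a).

By weak convergence,
\[
f(C_4)=\lim_n\|N_n\|_2^2\ge\|N\|_2^2=\|A\|_{(4)}^4=t(C_4,A).
\]
If equality holds, then $N_n\to N$ in $L^2$. In this case
\eqref{EQ:ROOT} gives \eqref{EQ:UNIF} for $p=4$, and the Counting
Lemma applies in the same way to every triangle-free graph. This
proves (b).

To prove (c), let $0<\eps\le1$ and $C=\sup_nb_6(W_n)$. With $\delta$
and $m_0$ as in Lemma \ref{LEM:REG}, choose $m\ge m_0$ such that
$f(K_{2,m})<e^{\delta m^2}$. For all large $n$, the lemma provides
partitions $\PP_n$ with at most $q$ classes. The operator
$(N_n-N)_{\PP_n}$ has rank at most $q$, and so
\[
\|N_n\|_2\le\eps+\|(N_n)_{\PP_n}\|_2
\le\eps+\|N\|_2+\sqrt q\,\|N_n-N\|_{(\infty)}.
\]
Letting $n\to\infty$ and then $\eps\to0$, we get
$f(C_4)\le t(C_4,A)$.
\end{proof}

\begin{example}
Let $r_i$ be the Rademacher functions, and let
$W_n(x,y)=\prod_{i\le n}(1+i^{-1/2}r_i(x)r_i(y))$. The densities
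$t(F,W_n)=\prod_{i\le n}(1+O_F(i^{-3/2}))$ converge, and
$f(K_{2,m})\le\prod_i\cosh(m/i)=e^{O(m\log m)}$, so (c) applies. All
the numbers $i^{-1/2}$ are eigenvalues of $A$. Hence $A$ is not given
by a function in $L^2([0,1]^2)$.
\end{example}

\section{Limits with four-cycle interactions}

\subsection{The construction}

A matrix $Z$ is {\it completely positive semidefinite} \cite{LP} if
$Z_{ij}=\tr(X_iX_j)$ for some real positive semidefinite matrices
$X_i$ of a common finite size. We write $Z\in\CS$. This property is
preserved if $Z_{ij}$ is replaced by $c_ic_jZ_{ij}$, where $c_i>0$.

Let $H$ be a weighted graph on $\{0,\dots,L\}$, with node weights
$\alpha_a>0$ summing to $1$, and edge weights $H_{ab}\ge0$ (loops are
allowed). Let $M$ be a symmetric matrix indexed by $0,\dots,L-1$. For
a map $\ph:~V(F)\to V(H)$ and a $4$-cycle $C$ of $F$ (not necessarily
induced), put $c(\ph,C)=M_{ij}$ if the nodes of $C$ are mapped in
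cyclic order to $i,L,j,L$ with $i,j<L$. Put $c(\ph,C)=0$ otherwise.
Define
\begin{equation}\label{EQ:FHM}
f_{H,M}(F)=\sum_\ph\ \prod_{v\in V(F)}\alpha_{\ph(v)}
\prod_{uv\in E(F)}H_{\ph(u)\ph(v)}\ \prod_Ce^{c(\ph,C)}.
\end{equation}
This parameter is multiplicative over disjoint unions, and it is
normalized: $f_{H,M}(K_1)=1$. It agrees with $t(.,H)$ on graphs
without $4$-cycles.

The next lemma uses high tensor powers of an almost constant kernel.
This idea is taken from \cite{SSTZ}, where it produces a factor for
every triangle.

\begin{lemma}\label{LEM:CONSTR}
If $M\in\CS$, then $f_{H,M}\in\TT$.
\end{lemma}

\begin{proof}
Let $M_{ij}=\tr(X_iX_j)$, where the $X_i$ have size $d$. Put
$Y_{iL}=Y_{Li}=X_i^{1/2}$ for $i<L$, and $Y_{ab}=0$ for all other
pairs. The nodes of the weighted graph $H_n$ are the pairs $(a,x)$,
where $a\in V(H)$ has distribution $\alpha$, and $x=(x_1,\dots,x_n)$
is uniform in $(\{\pm1\}^d)^n$. The weight of the edge between $(a,x)$
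and $(b,y)$ is
\[
H_{ab}\prod_{r=1}^n\bigl(1+n^{-1/4}x_r^{\sf T}Y_{ab}\,y_r\bigr),
\]
which is nonnegative for large $n$. Then $t(F,H_n)$ is given by
\eqref{EQ:FHM} with the last product replaced by
\[
\Bigl(\E\prod_{uv\in E(F)}\bigl(1+n^{-1/4}
\xi_u^{\sf T}Y_{\ph(u)\ph(v)}\,\xi_v\bigr)\Bigr)^n,
\]
where the $\xi_v\in\{\pm1\}^d$ are independent and uniform. Expand the
product as a sum over subgraphs. A subgraph with a node of degree $1$
has expectation $0$. A cycle gives the trace of the product of the
matrices along it, which is $0$ for a triangle and $c(\ph,C)$ for a
$4$-cycle $C$. All other nonempty subgraphs have at least five edges.
So the expectation is $1+n^{-1}\sum_Cc(\ph,C)+O(n^{-5/4})$, and
$t(F,H_n)\to f_{H,M}(F)$.
\end{proof}

\begin{example}\label{EXA:SHARP}
Let $L=1$, $H\equiv1$ and $M=(\eps)$, where $\eps>0$. Then
$f=f_{H,M}\in\TT$ satisfies $f(K_{2,m})\le e^{\eps m^2}$,
$f(K_2)=f(C_6)=1$ and $f(C_4)>1$. No smooth graphop $A$ has these
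densities. Indeed, $\langle1,A1\rangle=1$ and $\tr(A^6)=1$ imply that
the only nonzero eigenvalue of $A$ is a simple eigenvalue $1$, and
then $t(C_4,A)=1$. So the growth condition in Theorem
\ref{THM:LIMIT}(c) is sharp.
\end{example}

\subsection{Recovering the matrix}

Conversely, densities in a finite weighted graph produce completely
positive semidefinite matrices.

\begin{lemma}\label{LEM:GRAM}
Let $U$ be a symmetric real stepfunction, and let $g_i\ge0$ be
finitely many bounded measurable functions on $[0,1]$. Then the matrix
\[
Z_{ij}=\iint g_i(x)g_j(y)\,(U\circ U)(x,y)^2\,dx\,dy
\]
belongs to $\CS$.
\end{lemma}

\begin{proof}
View $g_i$ as a multiplication operator. The operators $X_i=Ug_iU$ are
positive semidefinite, they are supported on the finite dimensional
range of $U$, and $\tr(X_iX_j)=\tr(g_iU^2g_jU^2)=Z_{ij}$.
\end{proof}

We will twice evaluate $f_{H,M}$ on a quantum graph $g$ defined by a
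formula of the form
\begin{equation}\label{EQ:GFORM}
t(g,W)=\iint\Gamma(x,y)\,(U\circ U)(x,y)^2\,dx\,dy,\qquad U=W-W',
\end{equation}
where $\Gamma$ and $W'$ are built from $W$ by products, linear
combinations and integration. Write $(U\circ U)(x,y)^2$ as the
integral of $U(x,z)U(z,y)U(y,z')U(z',x)$, and expand everything. In
both applications the resulting graphs are simple, and their only
possible $4$-cycle is $xzyz'$. This cycle is present exactly when the
term $W$ is chosen from all four factors. Let $\Gamma^H$ be the value
of $\Gamma$ for $W=H$. If $\Gamma^H_{LL}=0$, then \eqref{EQ:FHM} gives
\begin{equation}\label{EQ:EVAL}
f_{H,M}(g)=t(g,H)+\alpha_L^2\sum_{i,j<L}\Gamma^H_{ij}\,
\alpha_i\alpha_jH_{iL}^2H_{jL}^2\bigl(e^{M_{ij}}-1\bigr).
\end{equation}

\begin{prop}\label{PROP:TRANSFER}
Let $H_{ab}=w_aw_b$, where the numbers $w_a>0$ are distinct and
$\sum_a\alpha_aw_a=1$. If $f_{H,M}\in\TT$, then the matrix
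$(e^{M_{ij}}-1)$ lies in the closure $\overline{\CS}$. Consequently,
$f_{H,sM}\in\TT$ for all $s>0$ if and only if $M\in\overline{\CS}$.
\end{prop}

\begin{proof}
Choose polynomials $p_i$ with $p_i(w_i)=1$ and $p_i(w_a)=0$ for
$a\ne i$. Let $d(x)=\int W(x,y)\,dy$, and define $g_{ij}$ by
\eqref{EQ:GFORM} with
\[
W'(x,y)=d(x)d(y),\qquad\Gamma(x,y)=p_i(d(x))^2\,p_j(d(y))^2.
\]
The graphs in $g_{ij}$ are subgraphs of $C_4$ with pendant edges
attached. By Lemma \ref{LEM:GRAM}, the matrix $(t(g_{ij},G))$ is in
$\CS$ for every multigraph $G$. Hence $(f(g_{ij}))\in\overline{\CS}$
for every $f\in\TT$. For $W=H$ we have $U=0$, so \eqref{EQ:EVAL} gives
\[
f_{H,M}(g_{ij})=\alpha_L^2w_L^4\,(\alpha_iw_i^2)(\alpha_jw_j^2)
\bigl(e^{M_{ij}}-1\bigr)\qquad(i,j<L).
\]
This proves the first assertion. The second follows from
$(e^{sM_{ij}}-1)/s\to M_{ij}$ as $s\to0$, together with Lemma
\ref{LEM:CONSTR} and the fact that $\TT$ is closed.
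\end{proof}

\subsection{Reflection positivity}

Consider graphs $F_1,\dots,F_r$, each having $k$ pairwise nonadjacent
nodes labeled $1,\dots,k$, and a simple graph $D$ on $\{1,\dots,k\}$.
Let $DF_iF_j$ be obtained from the disjoint union of the three graphs
by identifying nodes with the same label. We call $f$ {\it reflection
positive} if all matrices $(f(DF_iF_j))_{i,j}$ are positive
semidefinite. This is the form of the condition that makes sense for
unbounded nonnegative kernels and simple test graphs. It holds for
$t(.,W)$ if $W\ge0$, because the quadratic form is the integral of a
square against a nonnegative weight. Hence it holds on $\TT$.

\begin{lemma}\label{LEM:RP}
If $M$ is positive semidefinite and has nonnegative entries, then
$f_{H,M}$ is reflection positive.
\end{lemma}

\begin{proof}
It suffices to treat the part of the sum \eqref{EQ:FHM} in which the
images of the labeled nodes are fixed. Let $\ph$ and $\ph'$ extend
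this map to $F_i$ and $F_j$. The corresponding term is
$w_0\,w(i,\ph)\,w(j,\ph')\,e^{\kappa}$. Here $w_0\ge0$ collects the
factors inside $D$, and $\kappa$ is the sum of $c$ over the $4$-cycles
containing unlabeled nodes of both $F_i$ and $F_j$.

In such a cycle the two unlabeled nodes are opposite, and the other
two nodes $u,v$ are labeled. Let the vector $n_{uv}(i,\ph)$ count the
unlabeled common neighbors of $u$ and $v$ in $F_i$ according to their
images. Then
\[
\kappa=\sum_{u<v}n_{uv}(i,\ph)^{\sf T}\,Q_{uv}\,n_{uv}(j,\ph').
\]
If $u$ and $v$ are both mapped to $L$, then $Q_{uv}$ is $M$ bordered
by zeros. If they are mapped to $a,b<L$, then $Q_{uv}$ has the single
entry $M_{ab}\ge0$ in position $(L,L)$. Otherwise $Q_{uv}=0$. So
$\kappa$ is a positive semidefinite matrix indexed by the pairs
$(i,\ph)$. By Schur's product theorem, so is its entrywise
exponential, and the lemma follows.
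\end{proof}

Matrices supported on a pentagon are known to separate $\CS$ from the
nonnegative semidefinite matrices \cite{FW,LP}. We include a proof in
the form we need for the closure.

\begin{lemma}\label{LEM:PENT}
Let $Z\in\overline{\CS}$ be indexed by the residues modulo $5$, with
$Z_{i-1,i+1}=0$ for all $i$. Then $2\sum_iZ_{i,i+1}\le\sum_iZ_{ii}$.
\end{lemma}

\begin{proof}
Take positive semidefinite matrices with $\tr(X_iX_j)=Z_{ij}+o(1)$,
and write $\|.\|$ for $\|.\|_{(2)}$. Let $P_i$ be the projection onto
the positive spectral subspace of $X_{i+1}^2-X_{i-1}^2$. By
\eqref{EQ:ANDO} with $p=1$,
\begin{align*}
\|(1-P_i)X_{i+1}\|^2+\|P_iX_{i-1}\|^2
&=\tfrac12\bigl(\|X_{i+1}\|^2+\|X_{i-1}\|^2
-\|X_{i+1}^2-X_{i-1}^2\|_{(1)}\bigr)\\
&\le\tr(X_{i-1}X_{i+1})=o(1).
\end{align*}
Hence
\begin{align*}
2\tr(X_iX_{i+1})&=2\tr\bigl((1-P_{i+1})X_i\,P_iX_{i+1}\bigr)+o(1)\\
&\le\|X_iP_i\|^2+\|X_{i+1}(1-P_{i+1})\|^2+o(1).
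\end{align*}
Summing over $i$, we get the lemma.
\end{proof}

\begin{thm}\label{THM:RP}
There is a normalized, multiplicative and reflection positive
parameter that does not belong to $\TT$.
\end{thm}

\begin{proof}
Let $L=5$, $\alpha_a=1/6$, $w_a=2(a+1)/7$ and $H_{ab}=w_aw_b$. With
indices modulo $5$, let $M_{ii}=0.5$, $M_{i,i\pm1}=0.3$ and
$M_{i,i\pm2}=0$. The least eigenvalue of $M$ is
$0.5-0.6\cos(\pi/5)>0$, so $f_{H,M}$ is reflection positive by Lemma
\ref{LEM:RP}. Since $2(e^{0.3}-1)>e^{0.5}-1$, Lemma \ref{LEM:PENT}
shows that $(e^{M_{ij}}-1)\notin\overline{\CS}$. By Proposition
\ref{PROP:TRANSFER}, $f_{H,M}\notin\TT$.
\end{proof}

\section{Uncomputable profiles}

We now show that Theorem \ref{THM:RP} cannot be repaired by adding
further inequalities.

\subsection{Nonlocal games}

A {\it game} consists of two disjoint finite sets of questions, a
rational probability distribution on pairs $(x,y)$ with one question
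from each set, a set of $k$ answers, and a set of {\it losing} tuples
$(x,a,y,b)$. We may assume that $(x,y)$ has positive probability in
every losing tuple. A {\it strategy} consists of a unit vector
$\psi\in\mathbb C^d\otimes\mathbb C^d$, for some $d$, and positive
semidefinite $d\times d$ matrices $\Pi_{x,a}$ with
$\sum_a\Pi_{x,a}=1$ for every question $x$. The questions $(x,y)$ are
answered by $(a,b)$ with probability
$\langle\psi,(\Pi_{x,a}\otimes\Pi_{y,b})\psi\rangle$. The {\it value}
of the game is the supremum, over all strategies, of the probability
of not losing.

\begin{thm}[Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}]\label{THM:MIP}
From a Turing machine one can compute a game whose value is $1$ if the
machine halts, and at most $1/2$ otherwise.
\end{thm}

Suppose that a game has $n$ questions in total, and put $L=nk+1$. We
identify the pairs $(x,a)$ with $1,\dots,L-1$. For $Z\in\CS$ with
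$Z_{ij}=\tr(X_iX_j)$ $(0\le i,j<L)$, define
\[
Q(Z)=\sum_x\Bigl\|X_0-\sum_aX_{x,a}\Bigr\|_{(2)}^2
+2\sum_{(x,a,y,b)\ \rm losing}\tr(X_{x,a}X_{y,b}).
\]
All terms are nonnegative. Expanding, we get
\begin{equation}\label{EQ:QB}
Q(Z)=nZ_{00}+\sum_{i,j}B^\circ_{ij}Z_{ij},
\end{equation}
where $B^\circ$ is a symmetric matrix with entries in $\{-1,0,1\}$.
The next lemma is a stable version of the known description of quantum
correlations by the cone $\CS$ (see \cite{SV}).

\begin{lemma}\label{LEM:GAME}
Let $\gamma=(30k^2)^{-4}$.

{\rm(a)} If the value is $1$, then there is a $Z\in\CS$ with entries
in $[0,1]$ such that $Z_{00}=1$ and $Q(Z)\le\gamma/2$.

{\rm(b)} If the value is at most $1/2$, then $Q(Z)\ge\gamma Z_{00}$
for all $Z\in\CS$.
\end{lemma}

\begin{proof}
Let $X_0$ be a real positive semidefinite matrix with
$\|X_0\|_{(2)}=1$, and let $\psi=\sum_{r,s}(X_0)_{rs}e_r\otimes e_s$.
Then $\psi$ is a unit vector, and
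\begin{equation}\label{EQ:STATE}
\langle\psi,(\Pi\otimes\Pi')\psi\rangle
=\tr\bigl(X_0^{1/2}\Pi X_0^{1/2}\cdot X_0^{1/2}\Pi'^{\sf T}X_0^{1/2}\bigr).
\end{equation}

(a) By the singular value decomposition, the vector of any strategy
has this form in suitable bases. Put
$X_{x,a}=X_0^{1/2}\Pi_{x,a}X_0^{1/2}$, with $\Pi_{x,a}$ transposed for
the questions of the second set. These matrices sum to $X_0$ for every
$x$, so their Gram matrix $Z$ has entries in $[0,1]$. By
\eqref{EQ:STATE}, $Q(Z)\to0$ as the probability of losing tends to
$0$. Finally, the map
$X\mapsto2^{-1/2}\bigl(\begin{smallmatrix}{\rm Re}\,X&-{\rm Im}\,X\\
{\rm Im}\,X&{\rm Re}\,X\end{smallmatrix}\bigr)$ makes the matrices
real, and preserves semidefiniteness and the Gram matrix.

(b) Otherwise, after scaling, we have $Z_{00}=1$ and $Q(Z)<\gamma$.
Let $Y_x=\sum_aX_{x,a}$. We can write
$X_{x,a}=Y_x^{1/2}\Pi_{x,a}Y_x^{1/2}$ with real positive semidefinite
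matrices $\Pi_{x,a}$ summing to $1$: invert $Y_x^{1/2}$ on its range,
and assign the projection onto its nullspace to any one answer. Put
$X'_{x,a}=X_0^{1/2}\Pi_{x,a}X_0^{1/2}$. By \eqref{EQ:ANDO},
$\|Y_x^{1/2}-X_0^{1/2}\|_{(4)}\le\gamma^{1/4}$. H\"older's Inequality
for Schatten norms now gives
\[
\|X'_{x,a}\|_{(2)}\le1,\qquad\|X_{x,a}\|_{(2)}\le2,\qquad
\|X_{x,a}-X'_{x,a}\|_{(2)}\le3\gamma^{1/4}.
\]
So $\tr(X'_{x,a}X'_{y,b})\le\gamma+9\gamma^{1/4}\le1/(3k^2)$ for every
losing tuple. By \eqref{EQ:STATE}, the strategy $(\psi,\Pi)$ loses
with probability at most $1/3$, a contradiction.
\end{proof}

\subsection{Forcing a stepfunction}\label{SEC:FORCE}

In order to keep the test graphs fixed, we must specify the
arbitrarily large matrix $B^\circ$ by equations of bounded degree. As
in the work of Cooper, Kr\'al' and Martins \cite{CKM}, we store it in
the digits of a single density.

Extend $B^\circ$ by a zero row and column with index $L$. Let
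\[
\alpha_i=\kappa\,5^{-2^i}\quad(i=0,\dots,L),\qquad\sigma(s)=s^2/\kappa,
\]
where $\kappa$ is chosen so that $\sum_i\alpha_i=1$. Then
$\alpha_{i+1}=\sigma(\alpha_i)$ for $i<L$. Let $E^\circ$, $S^\circ$
and $I^\circ$ be the indicator matrices of the relations $i=j$,
$|i-j|=1$ and $i=j=0$, respectively. We view all four matrices as
stepfunctions with steps of measure $\alpha_i$.

For kernels $E,S,I,B$, write $u=u(x)=\int E(x,z)\,dz$ and $v=u(y)$,
and consider the equations
\begin{align}
&E(x,y)(u-v)=0,\label{EQ:F1}\\
&I(x,y)(u-\alpha_0)=0,\qquad\textstyle\iint I=\alpha_0^2,\label{EQ:F2}\\
&S(x,y)(u-\sigma(v))(v-\sigma(u))=0,\label{EQ:F3}\\
&(u-\alpha_L)\Bigl(\textstyle\int S(x,y)(u-\sigma(v))\,dy
-\sigma(u)\bigl(u-\sigma(\sigma(u))\bigr)\Bigr)=0,\label{EQ:F4}\\
&(E\circ B)(x,y)=u\,B(x,y),\qquad
\textstyle\iint B=\sum_{i,j}B^\circ_{ij}\alpha_i\alpha_j.\label{EQ:F5}
\end{align}
Substitution shows that $E^\circ,S^\circ,I^\circ,B^\circ$ satisfy
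them.

\begin{lemma}\label{LEM:FORCE}
Let $E_n,S_n,I_n$ be kernels with values in $\{0,1\}$, and let $B_n$
be kernels with values in $\{-1,0,1\}$. Suppose that they satisfy
\eqref{EQ:F1}--\eqref{EQ:F5} with errors tending to $0$ in $L^2$.
Then along a subsequence there are partitions
$\{J_{n,0},\dots,J_{n,L}\}$ of $[0,1]$ such that $B_n$ and $I_n$
differ by $o(1)$ in $L^2$ from the stepfunctions with values
$B^\circ_{ij}$ and $I^\circ_{ij}$ on $J_{n,i}\times J_{n,j}$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the distribution of $u_n$ converges
weakly to a measure $\mu$ on $[0,1]$. We may also assume that the
images of the measures $E_n\,dx\,dy$, $S_n\,dx\,dy$ and $I_n\,dx\,dy$
under $(x,y)\mapsto(u_n(x),u_n(y))$ converge weakly. Their limits are
dominated by $\mu\times\mu$, so they have symmetric densities
$\bar E,\bar S,\bar I$ with values in $[0,1]$.

Test the definition of $u$ and the equations
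\eqref{EQ:F1}--\eqref{EQ:F4} against continuous functions of $u$ and
$v$. We see that $\bar E,\bar S,\bar I$ satisfy the same equations
almost everywhere, with $u,v$ as the variables and $\mu$ as the
measure. In particular $\int\bar E(u,v)\,d\mu(v)=u$, so by
\eqref{EQ:F1} every atom $s$ of $\mu$ satisfies
\[
s=\bar E(s,s)\,\mu(\{s\})\le\mu(\{s\}).
\]
By \eqref{EQ:F2}, $\alpha_0$ is an atom. Suppose that $\alpha_i$ is an
atom, where $i<L$. By \eqref{EQ:F4}, the function
$v\mapsto\bar S(\alpha_i,v)(\alpha_i-\sigma(v))$ has nonzero integral.
By \eqref{EQ:F3}, it vanishes almost everywhere off the point
$\alpha_{i+1}$. So $\alpha_{i+1}$ is an atom too. Since
$\sum_i\alpha_i=1$, it follows that $\mu(\{\alpha_i\})=\alpha_i$ for
all $i$, and that $\bar E=E^\circ$. Furthermore, $\bar I=I^\circ$ by
\eqref{EQ:F2} and symmetry.

Let $J_{n,i}$ be the set of points $x$ for which $\alpha_i$ is the
atom nearest to $u_n(x)$, with ties broken by the index. Its measure
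tends to $\alpha_i$, and $u_n-\alpha_i\to0$ in $L^2$ on it. The
averages of $E_n$ and $I_n$ on $J_{n,i}\times J_{n,j}$ tend to
$E^\circ_{ij}$ and $I^\circ_{ij}$. These limits are $0$ or $1$, so
$E_n$ and $I_n$ are within $o(1)$ in $L^2$ of the corresponding
stepfunctions.

If $P$ is the averaging projection of this partition, then
\eqref{EQ:F5} now gives $\|PB_n-B_n\|_2\to0$. By symmetry,
$\|PB_nP-B_n\|_2\to0$. Along a further subsequence, the block averages
of $B_n$ therefore tend to a symmetric matrix $B'$ with entries in
$\{-1,0,1\}$. By the second equation in \eqref{EQ:F5},
\[
\sum_{i,j}(B'_{ij}-B^\circ_{ij})\,5^{-(2^i+2^j)}=0.
\]
The exponents $2^i+2^j$ $(i\le j)$ are distinct, and the total
coefficient of each power is an integer of absolute value at most $4$.
If some coefficient were nonzero, then clearing denominators up to the
largest such exponent would give a contradiction modulo $5$. Hence
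$B'=B^\circ$.
\end{proof}

\subsection{The main theorem}

Let $c_4(F)$ denote the number of $4$-cycles in $F$.

\begin{prop}\label{PROP:RED}
There is a finite family $\Fs$ of triangle-free graphs with the
following property. From a Turing machine and a rational $\rho>0$, one
can compute rational linear combinations $\Phi$ and $\Psi$ of members
of $\Fs$ such that the following hold.

{\rm(a)} If the machine halts, then there is an $f\in\TT$ with
$f(\Phi)=0$, $f(\Psi)\le-1$ and
\[
|\log f(F)|\le\rho\,\bigl(|E(F)|+c_4(F)\bigr)
\qquad\text{for every simple graph }F.
\]

{\rm(b)} If the machine does not halt, and $W_n$ are real
stepfunctions whose $\Fs$-densities are bounded and which satisfy
$t(\Phi,W_n)\to0$, then $\liminf_nt(\Psi,W_n)\ge0$.
\end{prop}

\begin{proof}
Take the game from Theorem \ref{THM:MIP}, together with the data of
the last two subsections. Let $\beta$ be the number of questions minus
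$\gamma$. Number the elements of $\{0,1\}^3\times\{-1,0,1\}$ from $1$
to $24$. Let $p_E,p_S,p_I,p_B$ be the rational polynomials of degree
at most $23$ that recover the four coordinates from the number. Let
$R^\circ$ be the stepfunction with values in $\{1,\dots,24\}$ that
encodes $(E^\circ,S^\circ,I^\circ,B^\circ)$.

Let $\eps>0$ be a rational number, to be chosen below. For a kernel
$W$, put
\[
U=W-1,\qquad R=\eps^{-3}\,U\circ U\circ U,
\]
and define $E=p_E(R)$, $S=p_S(R)$, $I=p_I(R)$ and $B=p_B(R)$
pointwise. Let $\Delta(R)$ be the sum of the squared $L^2$-norms of
the errors in \eqref{EQ:F1}--\eqref{EQ:F5}. This is a rational linear
combination of densities of loopless multigraphs in $R$. The sizes of
these multigraphs are bounded by an absolute constant, since only the
coefficients of the equations depend on the game. Fix an absolute
integer $D\ge1$ such that they have at most $48D$ edges. We define
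$\Phi$ and $\Psi_0$ by
\begin{align*}
t(\Phi,W)&=\Delta(R)+\iint\prod_{r=1}^{24}(R-r)^{2D},\\
t(\Psi_0,W)&=\iint(B+\beta I)(x,y)\,(U\circ U)(x,y)^2\,dx\,dy.
\end{align*}
In terms of $W$, every factor $R$ becomes a path of length $3$, from
which edges may be deleted. So the graphs in $\Phi$ are simple and
have girth at least $6$. The graphs in $\Psi_0$ are subgraphs of the
graph in which $x$ and $y$ are joined by two paths of length $2$ and
$23$ paths of length $3$. We let $\Fs$ consist of all triangle-free
graphs with at most $k_0$ nodes, where the absolute constant $k_0\ge6$
is large enough to include all these graphs.

\smallskip

(a) The real cube root of the self-adjoint operator $R^\circ$ is a
stepfunction with the same steps. Its operator norm is at most $3$, so
its values are bounded by $3/\alpha_L$ in absolute value. With $Z$ as
in Lemma \ref{LEM:GAME}(a), let
\[
H=1+\eps\,(R^\circ)^{1/3},\qquad
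M_{ij}=\frac{\eps Z_{ij}}{\alpha_i\alpha_j},\qquad f=f_{H,M}.
\]
Here $1$ is the constant kernel. In what follows, the implied
constants can be computed from the game, without knowing $Z$. We have
$H=1+O(\eps)$ and $M=O(\eps)$. So for small $\eps$, Lemma
\ref{LEM:CONSTR} gives $f\in\TT$, and \eqref{EQ:FHM} gives the bound
on $\log f(F)$.

For $W=H$ we have $R=R^\circ$. The graphs in $\Phi$ have no
$4$-cycles, so $f(\Phi)=t(\Phi,H)=0$. Furthermore,
$t(\Psi_0,H)=O(\eps^4)$, and so \eqref{EQ:EVAL} and \eqref{EQ:QB} give
\begin{align*}
f(\Psi_0)&=\eps\alpha_L^2\sum_{i,j<L}(B^\circ_{ij}+\beta I^\circ_{ij})Z_{ij}
+O(\eps^2)\\
&=\eps\alpha_L^2\bigl(Q(Z)-\gamma\bigr)+O(\eps^2)
\le-\eps\alpha_L^2\gamma/4
\end{align*}
for small $\eps$. A suitable $\eps$ can be computed from the game and
$\rho$, whether or not the machine halts. We fix it, and put
$\Psi=4\Psi_0/(\eps\alpha_L^2\gamma)$.

\smallskip

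(b) It suffices to prove the assertion along a subsequence of any
given subsequence. Round each value of $R_n$ to a nearest element of
$\{1,\dots,24\}$, to get $R'_n$. Then
$|R_n-R'_n|^{24}\le\prod_r|R_n-r|$, and so
$\|R_n-R'_n\|_{48D}\to0$. By H\"older's Inequality, $\Delta(R'_n)\to0$,
and replacing $R_n$ by $R'_n$ changes $B_n$ and $I_n$ by $o(1)$ in
$L^2$. So Lemma \ref{LEM:FORCE} applies to the kernels encoded by
$R'_n$, and its conclusion holds for $B_n$ and $I_n$ as well.

The functions $(U_n\circ U_n)^2$ are bounded in $L^2$, since
$t(K_{2,4},U_n)$ is a fixed linear combination of $\Fs$-densities of
$W_n$. For $i,j<L$, let $Z^{(n)}_{ij}$ be the integral of
$(U_n\circ U_n)^2$ over $J_{n,i}\times J_{n,j}$. Then
\[
t(\Psi_0,W_n)=\sum_{i,j<L}(B^\circ_{ij}+\beta I^\circ_{ij})Z^{(n)}_{ij}+o(1).
\]
By Lemma \ref{LEM:GRAM}, $Z^{(n)}\in\CS$. The sum equals
$Q(Z^{(n)})-\gamma Z^{(n)}_{00}$, which is nonnegative by Lemma
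\ref{LEM:GAME}(b).
\end{proof}

We measure distances in $\R^\Fs$ in the maximum norm.

\begin{thm}\label{THM:MAIN}
There is a finite family $\Fs$ of triangle-free graphs whose profile
is not computable. More precisely, for every $r>0$, no algorithm can
compute the distance of a given rational point $z\in[1-r,1+r]^\Fs$
from $\TT(\Fs)$ to a given rational accuracy.
\end{thm}

\begin{proof}
We may assume that $r\le1$ is rational. Apply Proposition
\ref{PROP:RED} with $\rho$ so small that the bound in (a) implies
$|f(F)-1|\le r$ for $F\in\Fs$. View $\Phi$ and $\Psi$ as linear forms
on $\R^\Fs$, and consider the rational polytope
\begin{equation}\label{EQ:POLY}
Y=\{z\in[1-r,1+r]^\Fs:~\Phi(z)=0,\ \Psi(z)\le-1\}.
\end{equation}
The machine halts if and only if $Y$ meets $\TT(\Fs)$. If it does not
halt, then $Y$ is empty or has positive distance from the closed set
$\TT(\Fs)$. An algorithm as in the theorem would eventually certify
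this, when run on finer and finer rational nets of $Y$. The
non-halting machines would then form a recursively enumerable set,
which is false.
\end{proof}

In the next statement we allow auxiliary variables, which may encode
the data of a proposed limit object.

\begin{cor}\label{COR:NOCHAR}
Consider a recursively enumerable system of inequalities $p\ge0$,
where each $p$ is a rational polynomial in the variables $f(F)$ and in
auxiliary variables $y_1,y_2,\ldots\in[0,1]$. If every $f\in\TT$
extends to a solution, then so does some $f\notin\TT$.
\end{cor}

\begin{proof}
Suppose not. Given a machine, apply Proposition \ref{PROP:RED} with
$\rho=1$, and add the conditions $f(\Phi)=0$, $f(\Psi)\le-1$ and
$0\le f(F)\le3^{|E(F)|+c_4(F)}$ to the system. The new system is
solvable if and only if the machine halts. All variables range over
compact intervals, so it is unsolvable if and only if a finite
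subsystem is. Finite subsystems can be decided by Tarski's algorithm.
Again the non-halting machines would be recursively enumerable.
\end{proof}

By compactness, for every $\delta>0$ there is a least $q(\delta)$ such
that every point of $\TT(\Fs)\cap[0,2]^\Fs$ is within distance
$\delta$ of the density vector of a nonnegative stepfunction with at
most $q(\delta)$ steps.

\begin{cor}\label{COR:NOREG}
For the family $\Fs$ of Theorem \ref{THM:MAIN}, the function $q(1/j)$
has no computable upper bound.
\end{cor}

\begin{proof}
Suppose that $q'(j)\ge q(1/j)$ is computable. A machine does not halt
if and only if, for some $j$, no nonnegative stepfunction with at most
$q'(j)$ steps has its density vector within $1/j$ of the polytope
\eqref{EQ:POLY}. For each $j$ this can be decided by Tarski's
algorithm, which gives the same contradiction.
\end{proof}

\section{Concluding remarks}

\begin{ass}
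The growth rate in Theorem \ref{THM:LIMIT} is also the boundary of
effective regularity. Suppose that we prescribe computable upper bounds
on all complete bipartite densities, where the bound for $K_{2,m}$ is
$e^{o(m^2)}$. Then Lemmas \ref{LEM:COUNT} and \ref{LEM:REG} give a
computable bound on the number of steps needed to approximate finitely
many triangle-free densities. In contrast, the parameters in
Proposition \ref{PROP:RED}(a) satisfy
$\log f(K_{2,m})\le\rho\bigl(2m+\binom m2\bigr)$, where $\rho$ is as
small as we wish.
\end{ass}

\begin{ass}
Proposition \ref{PROP:RED}(b) allows negative values. Hence Theorem
\ref{THM:MAIN} and its corollaries also hold for real weighted graphs.
They hold for Banach space decorated graphs as well, as we see by
decorating all edges of the test graphs with the same nonzero element.
So in the absence of norm bounds, the characterization problem raised
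in \cite{KLS1} has no solution by effectively listed inequalities.
This does not concern compact decorations, or convergence with respect
to all multigraphs.
\end{ass}

\begin{ass}
Theorem \ref{THM:LIMIT} does not extend to test graphs with triangles,
because the sequence in \cite{SSTZ} has the same limit graphop as
random graphs. We have also not given explicit limit objects for
general sequences beyond the threshold. It would be interesting to
know whether a continuous version of \eqref{EQ:FHM}, with additional
variables on the edges, represents the triangle-free densities
whenever $f(K_{2,m})\le e^{O(m^2)}$. Another question is how small the
family in Theorem \ref{THM:MAIN} can be.
\end{ass}

\begin{thebibliography}{99}

\bibitem{Ando} T.~Ando: Comparison of norms $|||f(A)-f(B)|||$ and
$|||f(|A-B|)|||$, {\it Math. Z.} {\bf 197} (1988), 403--409.

\bibitem{BSz} \'A.~Backhausz and B.~Szegedy: Action convergence of
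operators and graphs, {\it Canad. J. Math.} {\bf 74} (2022), 72--121.

\bibitem{BRW} G.~Blekherman, A.~Raymond and F.~Wei: Undecidability of
polynomial inequalities in weighted graph homomorphism densities, {\it
Forum Math. Sigma} {\bf 12} (2024).

\bibitem{BR} B.~Bollob\'as and O.~Riordan: Metrics for sparse graphs,
in: {\it Surveys in Combinatorics 2009}, Cambridge Univ. Press (2009),
211--287.

\bibitem{BCCZ} C.~Borgs, J.T.~Chayes, H.~Cohn and Y.~Zhao: An $L^p$
theory of sparse graph convergence I, {\it Trans. Amer. Math. Soc.}
{\bf 372} (2019), 3019--3062.

\bibitem{BCLSV} C.~Borgs, J.T.~Chayes, L.~Lov\'asz, V.T.~S\'os and
K.~Vesztergombi: Convergent sequences of dense graphs I, {\it Advances
in Math.} {\bf 219} (2008), 1801--1851.

\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky and T.~Vidick: The
Aldous--Lyons Conjecture I: Subgroup tests, arXiv:2408.00110.

\bibitem{BCV} L.~Bowen, M.~Chapman and T.~Vidick: The Aldous--Lyons
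Conjecture II: Undecidability, arXiv:2501.00173.

\bibitem{CKM} J.W.~Cooper, D.~Kr\'al' and T.L.~Martins: Finitely
forcible graph limits are universal, {\it Advances in Math.} {\bf 340}
(2018), 819--854.

\bibitem{FW} P.E.~Frenkel and M.~Weiner: On vector configurations that
can be realized in the cone of positive matrices, {\it Linear Algebra
Appl.} {\bf 459} (2014), 465--474.

\bibitem{FK} A.~Frieze and R.~Kannan: Quick approximation to matrices
and applications, {\it Combinatorica} {\bf 19} (1999), 175--220.

\bibitem{Hat} H.~Hatami: Graph norms and Sidorenko's conjecture, {\it
Israel J. Math.} {\bf 175} (2010), 125--150.

\bibitem{HN} H.~Hatami and S.~Norine: Undecidability of linear
inequalities in graph homomorphism densities, {\it J. Amer. Math.
Soc.} {\bf 24} (2011), 547--565.

\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen:
${\rm MIP}^*={\rm RE}$, arXiv:2001.04383; see also {\it Comm. ACM}
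{\bf 64}(11) (2021), 131--138.

\bibitem{KLS1} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy:
Multigraph limits, unbounded kernels, and Banach space decorated
graphs, arXiv:1406.7846.

\bibitem{KLS2} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy:
Measures on the square as sparse graph limits, {\it J. Combin. Theory
B} {\bf 138} (2019), 1--40.

\bibitem{KLS3} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy:
Subgraph densities in Markov spaces, arXiv:2206.04493.

\bibitem{LP} M.~Laurent and T.~Piovesan: Conic approach to quantum
graph parameters using linear optimization over the completely
positive semidefinite cone, {\it SIAM J. Optim.} {\bf 25} (2015),
2461--2493.

\bibitem{Book} L.~Lov\'asz: {\it Large Networks and Graph Limits},
Amer. Math. Soc. (2012).

\bibitem{LSz1} L.~Lov\'asz and B.~Szegedy: Limits of dense graph
sequences, {\it J. Combin. Theory B} {\bf 96} (2006), 933--957.

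\bibitem{LSz2} L.~Lov\'asz and B.~Szegedy: The graph theoretic moment
problem, arXiv:1010.5159.

\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao: A
counterexample to the Bollob\'as--Riordan conjectures on sparse graph
limits, arXiv:2003.05272.

\bibitem{SV} J.~Sikora and A.~Varvitsiotis: Linear conic formulations
for two-party correlations and values of nonlocal games, {\it Math.
Program.} {\bf 162} (2017), 431--463.

\end{thebibliography}

\end{document}
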